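\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teo}{Theorem}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gD}{\mathfrak{D}_0}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mM}{\mathscr{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\title[On varieties of general type]{On varieties of general type with $p_g=q=1$, $K^{n-1}=n$\\ and their bicanonical maps}
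\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polizzi proved that a general surface with $p_g=q=1$, $K^2=3$ and Albanese fibres of genus $3$ has birational bicanonical map. We show that these surfaces are the case $n=3$ of a series of families of $(n-1)$-dimensional varieties with $p_g=q=1$, $K^{n-1}=n$, whose number of moduli is the $n$-th Catalan number. For every $n\geq 3$, every variety of the family and every line bundle numerically equivalent to $2K$, we compute the degree of the associated map. It is $1$, except for the bicanonical map itself on two disjoint irreducible subfamilies, where it is $2$. We determine both subfamilies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Albanese map of a minimal surface of general type with $p_g=q=1$ is a fibration onto an elliptic curve $E$. If $K^2=3$, its fibres have genus $g=2$ or $3$ \cite{CaCi91}. To describe the second case, let $E(n)$ be the $n$-th symmetric product of $E$, let $D_u\subset E(n)$ be the locus of divisors containing the point $u$, and let $F_u$ be the locus of divisors with sum $u$. We write $D,F$ for their numerical classes.

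\begin{teo}[Catanese--Ciliberto \cite{CaCi93}]
The canonical models of the minimal surfaces with $p_g=q=1$, $K^2=g=3$ are the elements of $|4D_0-F_0|$ on $E(3)$ with at most rational double points. Their moduli space $\mM$ is irreducible of dimension $5$.
\end{teo}

Polizzi \cite[Theorem C]{Pol05} proved that the bicanonical map is birational on a dense subset of $\mM$. He also showed that it never has degree $3$, that when it has degree $2$ the surface is invariant under the involution $j$ induced by $-1\colon E\to E$, and that for each $E$ exactly one of the surfaces has a genus $2$ pencil. Later Rito \cite{Ri07} studied non-ruled bicanonical involutions of surfaces with $p_g=q=1$, and proved that in the absence of a genus $2$ pencil the quotient is birational to a K3 surface. Catanese and Pignatelli \cite{CP06} showed that the moduli space for $p_g=q=1$, $K^2=3$ has four connected components, all unirational.

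Polizzi's theorem concerns a general member of the family, in dimension $2$, and the single line bundle $2K$. Our purpose is to remove these three restrictions. For $n\geq3$ put
\[
\gD:=(n+1)D_0-F_0 \qquad\text{on } E(n).
\]
We call an element of $|\gD|$ which is normal with canonical singularities a \emph{Catanese--Ciliberto variety}. The paper has three parts, and its main result is Theorem C.

Part 1 deals with base points. Catanese and Ciliberto asked whether $|\gD|$ is free for $n=3$, and Polizzi showed that it has at most four base points. We obtain the exact answer in every dimension (Theorem \ref{base}).

\begin{teoA}
The base scheme of $|\gD|$ consists of $\sum_{m\mid n}m$ reduced points. The same holds for every complete linear system of class $aD+bF$ with $a>1$ and $a+nb=1$.
\end{teoA}

As in \cite{CaCi93} and \cite{Pol05}, our tool is the Heisenberg group. For the system $|\gD|$ on $E(3)$ we claim no novelty: the existence of the four points already follows from \cite[Proposition 4.4]{Pol05}, and explicit equations were used by Takahashi \cite{Ta98} and Ishida \cite{Is06}.

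In Part 2 we describe the moduli of Catanese--Ciliberto varieties and characterize them by their volume (Theorems \ref{volume} and \ref{moduli}).

\begin{teoB}
Catanese--Ciliberto varieties of dimension $n-1$ have $p_g=q=1$ and $K^{n-1}=n$, and the general one is smooth. They form an open, irreducible, rational subset $\mM(n)$ of the moduli space of canonical models, of dimension
\[
c_n:=\frac1{n+1}\binom{2n}{n}.
\]
Let $Z$ be a smooth projective variety of dimension $n-1\geq3$, with a fibration $\alpha$ onto an elliptic curve such that $\alpha_*\omega_Z$ is ample and the general fibre has birational canonical map. Then $\vol(K_Z)\geq n$, with equality if and only if the canonical model of $Z$ is a Catanese--Ciliberto variety.
\end{teoB}

Part 3 is about the bicanonical map and its twists (Theorems \ref{degree} and \ref{existence}).

\begin{teoC}
Let $X$ be a Catanese--Ciliberto variety of dimension $n-1\geq2$, and let $M$ be a line bundle numerically equivalent to $2K_X$. Then $|M|$ defines a finite morphism onto a hypersurface of $\PP^n$. This morphism is birational unless $M=2K_X$ and $j(X)=X$, in which case it has degree $2$.

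The varieties with $j(X)=X$ form two disjoint, closed, irreducible, rational subvarieties $\mM^{\pm}(n)$ of $\mM(n)$, of dimensions
\[
c_n^{\pm}:=\frac12\left(c_n\pm\binom{n}{\lfloor n/2\rfloor}\right).
\]
Each of them contains varieties with any prescribed Albanese curve.
\end{teoC}

For surfaces, threefolds and fourfolds, the triple $(c_n,c_n^+,c_n^-)$ is $(5,4,1)$, $(14,10,4)$ and $(42,26,16)$. For surfaces, $\mM^-(3)$ is Polizzi's locus of genus $2$ pencils, while the divisor $\mM^+(3)$ consists of surfaces presenting the non-standard case, whose existence was left open in \cite{Pol05}. In higher dimension, a smooth $X$ with non-birational bicanonical map has bicanonical image of general type (Proposition \ref{quotient}). In the birational case we compute the double locus of the image (Proposition \ref{conductor}).

The degree is found by lifting $X$ to $E^n$, where the map becomes the quotient by the group of signed permutations. This works for all integral elements of $|\gD|$, however singular. The most delicate point is to show that $\mM^-(n)$ is not empty.

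The bound $2$ on the degree fails if the volume is not assumed minimal (Remark \ref{sharp}). We do not know whether $\mM(n)$ is closed in the moduli space for every $n$.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\mathbb{C}$, and $n\geq3$ throughout. Linear and numerical equivalence are written $\sim$ and $\equiv$. A point of $E(n)$ is written $[x_1]+\dots+[x_n]$, and $E[m]$ is the $m$-torsion subgroup of $E$. For a divisor class $M$ on $E(n)$ or on a subvariety, and for $t\in E$, we put $M+t:=M+F_t-F_0$. For $X\in|\gD|$, $K_X$ is the class of the dualizing sheaf. Results of \cite{Pol05} are numbered as in its arXiv version.

\part{Symmetric products of elliptic curves and the linear system $|\gD|$}

\section{Symmetric products and the Heisenberg group}\label{heis}

We recall some facts from \cite[Section 1]{CaCi93}. The sum map $\beta\colon E(n)\to E$ is the projective bundle of $\mE=\beta_*\mO(D_0)$, an indecomposable bundle of rank $n$ and degree $1$. The classes $D,F$ generate the N\'eron--Severi group, and
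\[
D^n=D^{n-1}F=1,\qquad D_t\sim D_0+t,\qquad K_{E(n)}\sim-nD_0+F_0 .
\]
So $\gD\sim D_0-K_{E(n)}$, and translation by $u$ carries $aD_0+bF_0$ to $aD_0+bF_0+(a+nb)u$. Let $j_t$ be the involution of $E(n)$ induced by $x\mapsto t-x$, so that $j=j_0$. Then
\begin{equation}\label{move}
\text{both $j_t$ and the translation by $t$ carry $\gD$ to $\gD+t$.}
\end{equation}
A divisor $X$ with $j(X)=X$ is called \emph{symmetric}.

Write $E=\mathbb{C}/(\ZZ+\ZZ\varpi)$ with $\operatorname{Im}\varpi>0$. Let $V_m$ be the space of entire functions $z$ with
\[
z(x+1)=z(x),\qquad z(x+\varpi)=\exp(-\pi\ii m\varpi-2\pi\ii mx)\,z(x).
\]
It is the space of sections of a line bundle of degree $m$ on $E$. For $\eta=(k+r\varpi)/m$ define an operator on $V_m$ by
\[
(T_\eta z)(x)=\exp(2\pi\ii rx)\,z(x+\eta).
\]
The following facts are standard \cite[Chapter I]{Mu83}. Up to scalars, $T_\eta$ depends only on $\eta\in E[m]$ and $T_\eta T_{\eta'}=T_{\eta+\eta'}$. The commutator of these operators is a perfect alternating pairing on $E[m]$, and they form a basis of $\End V_m$.

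Let $V=V_n=H^0(E,L)$, and let $\PP\cong\PP^{n-1}$ be the space of lines in $V$. We use the basis
\[
\theta_k(x)=\sum_{l\equiv k \bmod n}\exp(\pi\ii l^2\varpi/n+2\pi\ii lx),\qquad k\in\ZZ/n,
\]
and write $z=\sum z_k\theta_k$. The divisors of the $\theta_k$ are distinct cosets of $\langle 1/n\rangle$, so their zeros are simple and pairwise distinct. Put $\varepsilon=\exp(2\pi\ii/n)$ and
\[
\sigma\theta_k=\theta_{k+1},\qquad\tau\theta_k=\varepsilon^k\theta_k,\qquad\iota\theta_k=\theta_{-k}.
\]
Then $\sigma,\tau$ are multiples of $T_{\varpi/n},T_{1/n}$, and $(\iota z)(x)=z(-x)$. The Heisenberg group $\mH=\langle\sigma,\tau\rangle$ is a central extension of $G:=E[n]$ by $\mu_n$. It acts irreducibly on $V$ and is normalized by $\iota$.

Let $\psi\colon E\times\PP\to E(n)$ send $(e,z)$ to the divisor of $z$ translated by $-e$. This map is obtained from $\beta$ by a base change $e\mapsto\text{const}-ne$. So it is an \'etale Galois cover, with group $G$ acting diagonally. Since $\psi^*D_0=\{z(e)=0\}$, we have
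\[
\psi^*(aD+bF)\equiv L^{a+nb}\boxtimes\mO(a).
\]
In particular $D_0$ and $\gD$ are ample, and $a+nb\geq0$ for every effective divisor.

If $a\equiv1\bmod n$, the centre of $\mH$ acts trivially on $L\boxtimes\mO(a)$. This bundle therefore descends to a line bundle $\gL_a\equiv aD+bF$ with $a+nb=1$, and
\begin{equation}\label{sections}
H^0(E(n),\gL_a)=(V\otimes\Sym^aV^\vee)^{\mH}.
\end{equation}
This is the space of $\mH$-equivariant polynomial maps $\Phi\colon V\to V$ which are homogeneous of degree $a$. The section attached to $\Phi$ is $(e,z)\mapsto\Phi(z)(e)$.

Let $W$ be the space of $\tau$-invariant forms of degree $n+1$ in the $z_k$, and let $W^\pm=\{f\in W\mid f\circ\iota=\pm f\}$.

\begin{proposition}\label{equations}
After composing $\psi$ with the translation by a point of $E[2]$, the elements of $|\gD|$ are the divisors $X_f$, $0\neq f\in W$, whose pullbacks are defined by
\[
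s_f(e,z)=\sum_{k\in\ZZ/n}\theta_k(e)\,f(z_k,z_{k+1},\dots,z_{k+n-1}).
\]
Moreover:
\begin{enumerate}
\item $X_f$ is symmetric if and only if $f\in W^+$ or $f\in W^-$;
\item $\dim W=c_n$ and $\dim W^\pm=c_n^\pm$;
\item $X_f$ is integral if the $n$ cyclic shifts of $f$ have no common factor.
\end{enumerate}
\end{proposition}

\begin{proof}
A map $\Phi=\sum\Phi_k\theta_k$ of degree $n+1$ commutes with $\sigma$ exactly when the $\Phi_k$ are the shifts of $f=\Phi_0$. It then commutes with $\tau$ exactly when $f\in W$. So the $s_f$ are the sections of $\gL_{n+1}$, which has class $\gD+\xi$ for some $\xi\in E$. The involution $j$ lifts to $(e,z)\mapsto(-e,\iota z)$, which takes $s_f$ to $s_{f\circ\iota}$. Hence $j$ preserves $\gD+\xi$, so $2\xi=0$. Translation by $\xi$ commutes with $j$ and carries $\gL_{n+1}$ to $\gD$. This proves the first assertion and (1).

Give $z_k$ the weight $k\in\ZZ/n$, so that $W$ is spanned by the monomials of weight $0$. A cyclic shift raises the weight of a monomial of degree $n+1$ by $1$. Hence $\dim W=\frac1n\binom{2n}{n-1}=c_n$. Put $m=\lfloor n/2\rfloor$. The monomials of $W$ fixed by $\iota$ are
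\[
\prod_{k=0}^m(z_kz_{-k})^{b_k},\ \ \sum b_k=m+1\quad(n\text{ odd}),\qquad\qquad
z_0\prod_{k=0}^m(z_kz_{-k})^{b_k},\ \ \sum b_k=m\quad(n\text{ even}).
\]
In both cases there are $\binom nm$ of them, and (2) follows.

Suppose that $X_f$ is a sum of two non-zero effective divisors. Their numbers $a+nb$ are non-negative with sum $1$, so one of them is $0$. That divisor pulls back to $E\times\{h=0\}$ for some form $h$, and $h$ divides every $\Phi_k$. This proves (3).
\end{proof}

We write $|W^\pm|$ for the two linear systems of symmetric divisors in $|\gD|$.

\begin{proposition}\label{fermat}
The system $|W^+|$ contains a smooth divisor. Hence the general elements of $|W^+|$ and of $|\gD|$ are smooth.
\end{proposition}

\begin{proof}
Take $f=z_0^{n+1}$, so that $s_f=\sum\theta_k(e)z_k^{n+1}$. At a singular point $\theta_k(e)z_k^n=0$ for all $k$. At most one $\theta_k$ vanishes at $e$, so for some $k$ we have $\theta_k(e)=0$ and $z$ is the $k$-th coordinate point. But then $\partial s_f/\partial e=\theta_k'(e)z_k^{n+1}\neq0$.
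\end{proof}

\section{Base points of $|\gD|$}

We use a theorem of Horn \cite{Ho55}: a finite family of vectors is a union of $m$ linearly independent subfamilies if every subfamily $S$ satisfies $|S|\leq m\dim\langle S\rangle$. Its application to interpolation goes back to Eisenbud and Koh \cite{EK89}. To check its hypothesis we borrow the method of atoms from additive combinatorics \cite{Ham96}.

\begin{lemma}\label{orbit}
Every $G$-orbit $Z\subset\PP$ imposes independent conditions on forms of degree $a\geq n+1$.
\end{lemma}

\begin{proof}
For $S\subset Z$ let $r(S)$ be the dimension of its span in $V$, and put $w(S)=(n+1)r(S)-|S|$. We claim that $w(S)\geq n$ for every non-empty $S$.

Among the non-empty subsets minimizing $w$, choose $S$ of least cardinality. We have
\[
w(S\cap S')+w(S\cup S')\leq w(S)+w(S').
\]
So if $\gamma\in G$ and $\gamma S$ meets $S$, then $S\cap\gamma S$ also minimizes $w$, and $\gamma S=S$. Thus $S$ is an orbit of its stabilizer $H\subset G$.

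Let $R=H\cap H^\perp$, and let $\widetilde H\subset\mH$ be the preimage of $H$. Every irreducible $\widetilde H$-submodule of $V$ has dimension $d$, where $d^2=|H|/|R|$, and $d\leq n$. From $|H||R|\leq|H||H^\perp|=n^2$ we get $|H|\leq dn$. The span of $S$ is an $\widetilde H$-module, so $d$ divides $r(S)$. If $r(S)\geq2d$, then $w(S)\geq2(n+1)d-dn>n$. If $r(S)=d$, then the preimage of $R$, being central in $\widetilde H$, acts on this span by scalars. Hence $|S|\leq d^2$ and
\[
w(S)\geq(n+1)d-d^2=n+(d-1)(n-d)\geq n .
\]
The claim is proved.

Fix $z\in Z$. For $S\subset Z\setminus\{z\}$, the claim applied to $S\cup\{z\}$ gives $|S|\leq(n+1)\big(r(S\cup\{z\})-1\big)$. By Horn's theorem in $V/z$, the set $Z\setminus\{z\}$ is a union of $n+1$ subsets whose spans do not contain $z$. So a product of $n+1$ linear forms vanishes on $Z\setminus\{z\}$ and not at $z$.
\end{proof}

For a subgroup $H\subset E$ of order $n$, let $N_H\cong E/H$ be the curve in $E(n)$ formed by the cosets of $H$. There are $\sum_{m\mid n}m$ such subgroups, and the curves $N_H$ are disjoint.

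\begin{theorem}\label{base}
Let $\mathfrak{D}\equiv aD+bF$ with $a>1$ and $a+nb=1$. The base scheme of $|\mathfrak D|$ consists of one reduced point on each curve $N_H$.
\end{theorem}

\begin{proof}
After a translation we may assume that $\mO(\mathfrak D)=\gL_a$. Note that $a\geq n+1$. Let $Z\subset\PP$ be a finite $G$-invariant subscheme which imposes independent conditions on forms of degree $a$. Taking invariants as in \eqref{sections}, we see that the restriction
\begin{equation}\label{onto}
H^0(E(n),\gL_a)\longrightarrow H^0\big((E\times Z)/G,\gL_a\big)
\end{equation}
is surjective.

By Lemma \ref{orbit} this applies to an orbit $Z=Gz$. If $H$ is the stabilizer of $z$, then $(E\times Z)/G\cong E/H$ is the curve of translates of the divisor of $z$, and $\gL_a$ has degree $n/|H|$ on it. So this curve contains no base point if $|H|<n$. If $|H|=n$, it is $N_H$ and contains exactly one base point $p$, at which some section has a simple zero along $N_H$.

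It remains to treat the normal directions at $p$. The lifts of the elements of $H$ have the common eigenvector $z$, so $H=H^\perp$. The $n$ points of $Gz$ are therefore eigenlines for $n$ distinct characters, and we can take them as coordinate points. It follows that $H$ acts on the tangent space of $\PP$ at $z$ by non-trivial characters. So the conormal bundle of $N_H$ is a sum of non-trivial line bundles $P_1,\dots,P_{n-1}$ of degree $0$. As $\gL_a|_{N_H}=\mO(p)$, each $P_k\otimes\gL_a$ has a section not vanishing at $p$.

The first infinitesimal neighbourhoods of the coordinate points impose independent conditions on forms of degree $a\geq3$. By \eqref{onto}, the sections just found extend to sections of $\gL_a$ vanishing on $N_H$. Hence the differentials of the sections of $\gL_a$ span the cotangent space at $p$.
\end{proof}

\part{Catanese--Ciliberto varieties}

\section{Invariants and a characterization}

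\begin{proposition}\label{invariants}
Let $X\in|\gD|$. Then $K_X=D_0|_X$, $K_X^{n-1}=n$ and $\beta_*\omega_X=\mE$. For $m=1,2$ and every $t\in E$, the restriction
\[
H^0(E(n),mD_0+t)\longrightarrow H^0(X,mK_X+t)
\]
is bijective. These spaces have dimension $1$ for $m=1$ and $n+1$ for $m=2$.

If $X$ is a Catanese--Ciliberto variety, then $p_g=q=1$, the Albanese map is $\beta|_X$, and $t\mapsto\mO_X(F_t-F_0)$ identifies $E$ with the group of numerically trivial line bundles on $X$.
\end{proposition}

\begin{proof}
The first two equalities follow from adjunction. For $m=1,2$, the bundle $\mO(mD_0+t-X)$ restricts to $\mO(-n)$ or $\mO(1-n)$ on the fibres of $\beta$. These sheaves have no $H^0$ or $H^1$, so $\beta_*\mO_X(mK_X+t)=\Sym^m\mE\otimes\mO_E([t]-[0])$. This is an ample bundle of degree $1$ or $n+1$, which gives the assertions on sections.

The complement of $X$ is smooth and affine of dimension $n\geq3$. By the Lefschetz theorem $X$ is connected and $H_1(X,\ZZ)\cong H_1(E,\ZZ)$, so $H^2(X,\ZZ)$ has no torsion. By Kodaira vanishing $H^1(\mO_X)\cong H^1(\mO_E)$. The remaining assertions follow.
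\end{proof}

The next proof is a slope argument in the style of Xiao \cite{Xi87}. We use Harris's bound \cite{Har81}: an irreducible non-degenerate projective variety of dimension $k$, codimension $c\geq1$ and degree $\delta$ has geometric genus at most $\binom{m}{k+1}c+\binom mk\epsilon$, where $\delta-1=mc+\epsilon$ and $0\leq\epsilon<c$. In particular, $p_g>c$ implies $\delta\geq(k+1)c+2$.

\begin{theorem}\label{volume}
Let $Z$ be a smooth projective variety of dimension $n-1\geq3$, and let $\alpha\colon Z\to E$ be a fibration. Suppose that $\mV=\alpha_*\omega_Z$ is ample and that the general fibre has birational canonical map. Then $\vol(K_Z)\geq n$. Equality holds if and only if the canonical model of $Z$ is a Catanese--Ciliberto variety, and all such varieties of dimension $n-1$ arise in this way.
\end{theorem}

\begin{proof}
By Proposition \ref{invariants}, a resolution of a Catanese--Ciliberto variety satisfies the hypotheses and has volume $n$.

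Now let $Z$ be as in the statement. Let $D$ and $F$ be the tautological class and the fibre class of the projective bundle of $\mV$. After blowing up $Z$, the relative canonical map is a birational morphism $\nu$ onto a subvariety $Y$ of this bundle, and
\[
K_Z\sim\nu^*D+N,\qquad N\geq0 .
\]
Let $r$ be the rank of $\mV$, and let $\delta$ be the degree of the general fibre of $Y$ in $\PP^{r-1}$. This fibre is not rational, so $r\geq n$. Harris's bound gives $\delta\geq(n-1)(r-n+1)+2$.

Let $\mu\geq1/r$ be the least slope of a quotient bundle of $\mV$. Then $D-\mu F$ is nef \cite[Section 6.4]{Laz04}, so
\begin{equation}\label{slope}
\vol(K_Z)\geq D^{n-1}Y\geq(n-1)\mu\delta\geq(n-1)\left(n-1-\frac{(n-1)^2-2}{r}\right).
\end{equation}
The last term increases with $r$. It equals $n-1/n$ for $r=n$, and $2n(n-1)/(n+1)>n$ for $r=n+1$. Since $D^{n-1}Y$ is an integer, $\vol(K_Z)\geq n$.

Suppose that equality holds. Then $r=n$, $\delta\geq n+1$ and $D^{n-1}Y=n$. By \eqref{slope}, $\mu\leq n/(n^2-1)<1/(n-1)$. As $\mu$ is a positive fraction with denominator at most $n$, it equals $1/n$. So $\mV$ is stable of degree $1$, and by Atiyah's classification its projective bundle is $E(n)$. Write $Y\equiv\delta D+bF$. The conditions $\delta+b=n$, $\delta\geq n+1$ and $\delta+nb\geq0$ force $b=-1$. After a translation, $Y\in|\gD|$.

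On the normalization of $Y$, the sum of the conductor divisor and the image of $N$ is effective and numerically trivial, hence zero. So the hypersurface $Y$ is normal and $N$ is exceptional. The discrepancy divisor of $\nu$ is exceptional and numerically equivalent to $N$, so it equals $N$ by the negativity lemma. Therefore $Y$ has canonical singularities. Since $K_Y$ is ample, $Y$ is the canonical model of $Z$.
\end{proof}

\section{The moduli space $\mM(n)$}

\begin{lemma}\label{iso}
Every isomorphism between Catanese--Ciliberto varieties $X\subset E(n)$ and $X'\subset E'(n)$ is induced by an isomorphism $(E,0)\to(E',0)$.
\end{lemma}

\begin{proof}
By Proposition \ref{invariants}, an isomorphism $h\colon X\to X'$ induces an isomorphism $h_0\colon(E,0)\to(E',0)$ of Picard varieties. It takes the unique divisor $X\cap D_t$ of $|K_X+t|$ to $X'\cap D_{h_0(t)}$. By \eqref{move}, $X$ is not invariant under translations, so it is not the diagonal of $E(n)$. A general $x\in X$ is therefore the sum of the $n$ distinct points $t$ with $x\in D_t$. Hence $h(x)$ is the image of $x$ under $h_0$.
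\end{proof}

\begin{theorem}\label{moduli}
Catanese--Ciliberto varieties of dimension $n-1$ are unobstructed. They form an open, irreducible, rational subset $\mM(n)$, of dimension $c_n$, of the moduli space \cite{Vi95} of canonically polarized varieties with Gorenstein canonical singularities.
\end{theorem}

\begin{proof}
Let $\Theta$ be the tangent bundle of $E(n)$ and $\Theta_\beta$ the relative tangent bundle. Consider the sequences
\[
0\to\Theta_\beta\to\Theta\to\mO\to0,\qquad 0\to\mO\to\beta^*\mE^\vee(D_0)\to\Theta_\beta\to0 .
\]
As $\mE$ is simple, $\Theta_\beta$ has no cohomology, so $h^0(\Theta)=h^1(\Theta)=1$. By Serre duality, $\mO(-X)$ and $\beta^*\mE^\vee(D_0-X)$ have cohomology only in degree $n$. The map between these two groups is dual to the isomorphism $H^0(\mE)\to H^0(D_0)$. Hence $H^k(\Theta(-X))=0$ for $k<n$, and $h^0(\Theta|_X)=h^1(\Theta|_X)=1$.

We also have $h^0(\mO_X(X))\leq h^0(\gD)-1+h^1(\mO_{E(n)})=c_n$, and $X$ has no vector fields by Lemma \ref{iso}. The exact sequence
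\[
0\to H^0(\Theta|_X)\to H^0(\mO_X(X))\to\operatorname{Ext}^1(\Omega_X,\mO_X)\to H^1(\Theta|_X)
\]
shows that the Kuranishi space of $X$ has embedding dimension at most $c_n$.

Let $E$ vary in the Legendre family. The systems $|\gD|$ form a projective bundle over the base curve. Its Catanese--Ciliberto elements form a subset $\mathscr U$, which is open by \cite{El78} and non-empty by Proposition \ref{fermat}. So $\mathscr U$ is smooth and irreducible of dimension $c_n$. By Lemma \ref{iso}, each isomorphism class occurs finitely many times in $\mathscr U$. The germ of $\mathscr U$ at $X$ thus maps finitely to the Kuranishi space. It follows that the latter is smooth of dimension $c_n$, and that the map from $\mathscr U$ to the moduli space is open.

Finally, take a family of pairwise non-isomorphic elliptic curves with automorphism group $\{\pm1\}$ over a non-empty Zariski open set $\Delta\subset\mathbb A^1$. Shrink $\Delta$ so that the two eigenbundles of $j$ on $H^0(\gD)$ are trivial. By Lemma \ref{iso}, $\mM(n)$ is birational to $\Delta\times(\PP^{c_n-1}/j)$. The second factor is toric, hence rational.
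\end{proof}

\part{The bicanonical maps of Catanese--Ciliberto varieties}

\section{Statement of the result}

Let $X\in|\gD|$ be integral and $t\in E$. We denote by $\phi_t$ the map defined by $|2K_X+t|$, by $\Sigma_t$ its image and by $d_t$ its degree.

The quotient $E\to\PP^1$ by $x\mapsto t-x$ induces a finite surjective morphism
\[
\pi_t\colon E(n)\longrightarrow\PP^1(n)=\PP^n .
\]
The divisors containing a given point of $\PP^1$ form a hyperplane, whose pullback is $D_u+D_{t-u}\sim2D_0+t$. By Proposition \ref{invariants}, we have $\phi_t=\pi_t|_X$. So $\phi_t$ is a finite morphism and $\Sigma_t$ is a hypersurface of degree $2^{n-1}n/d_t$.

One divisor behaves differently from all the others. It is the surface
\[
\mathcal Y=\{[x]+[y]+[x+y]\mid x,y\in E\}\subset E(3),
\]
which belongs to $|\gD|$ and is not normal \cite[Proposition 5.2]{Pol05}.

\begin{theorem}\label{degree}
Let $X\in|\gD|$ be integral and different from $\mathcal Y$. Then $d_t=2$ if $t=0$ and $X$ is symmetric, and $d_t=1$ otherwise. For $X=\mathcal Y$ one has $d_0=6$, and $d_t=3$ for $t\neq0$.
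\end{theorem}

\begin{theorem}\label{existence}
For every $n\geq3$ and every $E$, the general elements of $|W^+|$ and $|W^-|$ are Catanese--Ciliberto varieties.
\end{theorem}

These are proved in Sections \ref{sec:degree} and \ref{sec:existence}.

\begin{proof}[Proof of Theorem C]
By Proposition \ref{invariants}, $M=2K_X+t$ for a unique $t\in E$. So the assertion on the degree follows from Theorem \ref{degree}.

In the parameter space $\mathscr U$ of the proof of Theorem \ref{moduli}, the symmetric divisors form two disjoint closed subsets $\mathscr U^\pm$. They are open in the projective bundles with fibres $|W^\pm|$, and they meet every fibre by Theorem \ref{existence}. So they are irreducible of dimension $c_n^\pm$. Isomorphisms commute with $j$ by Lemma \ref{iso}, and $c_n^+\neq c_n^-$, so each of $\mathscr U^\pm$ is a union of isomorphism classes. Since $\mathscr U\to\mM(n)$ is open and surjective with finite fibres, their images $\mM^\pm(n)$ are closed, disjoint and of dimension $c_n^\pm$. These images are birational to $\Delta\times\PP^{c_n^\pm-1}$.
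\end{proof}

\section{Proof of Theorem \ref{degree}}\label{sec:degree}

Let $\rho\colon E^n\to E(n)$ be the quotient map and put $\tX=\rho^*X$. The product polarization identifies the N\'eron--Severi group of $E^n$ with the group of Hermitian $n\times n$ matrices over $\End E\subset\mathbb C$ \cite[Chapter 5]{BL04}. Let $M(Y)$ be the matrix of a divisor $Y$. It is positive semidefinite if $Y$ is effective, and its $k$-th diagonal entry is the intersection number of $Y$ with the $k$-th factor. The divisor $\{\sum u_kx_k=c\}$ has matrix $(\bar u_ku_l)$. Permutations and sign changes of the coordinates act by conjugation, and translations act trivially.

Thus $\rho^*D$ has the identity matrix and $\rho^*F$ has all entries equal to $1$. Therefore
\begin{equation}\label{matrix}
M(\tX)\text{ has diagonal entries $n$ and off-diagonal entries $-1$.}
\end{equation}

\begin{proposition}\label{irreducible}
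If $X\in|\gD|$ is integral and $X\neq\mathcal Y$, then $\tX$ is integral.
\end{proposition}

\begin{proof}
As $X$ is not the diagonal, $\tX$ is reduced. The group $S_n$ permutes its $m$ components transitively. Suppose $m>1$. Let $Y$ be a component, $H\subset S_n$ its stabilizer and $M=M(Y)$. Taking traces in \eqref{matrix} gives
\begin{equation}\label{trace}
m\operatorname{tr}M=n^2 .
\end{equation}

We first show that all diagonal entries of $M$ are positive. Call $I=\{k\mid M_{kk}>0\}$ the support of $Y$, and let $s=|I|$. By semidefiniteness, the rows and columns of $M$ outside $I$ vanish. Since $M(\tX)$ is not diagonal, $s\geq2$. The sum of the components with support $I$ is invariant under the permutations of $I$, so the diagonal entries of its matrix have a constant value $c$ on $I$. Summing over all supports we get
\[
n=c\binom{n-1}{s-1}.
\]
For $2\leq s\leq n-1$ this binomial coefficient is either $n-1$ or larger than $n$, so it does not divide $n$. Hence $s=n$.

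By \eqref{trace}, $m\leq n$ and $m$ divides $n^2$. Moreover $H$ is not $2$-transitive. Indeed, otherwise all off-diagonal entries of the Hermitian matrix $M$ would be equal to one integer $b$, and \eqref{matrix} would give $mb=-1$.

A proper subgroup of $S_n$ of index at most $n$ is the alternating group, the stabilizer of a point, a dihedral group of index $3$ in $S_4$, or $\mathrm{PGL}_2(\mathbb F_5)\subset S_6$ (see \cite[Section 5.2]{DM96}). The groups $A_n$ with $n\geq4$ and $\mathrm{PGL}_2(\mathbb F_5)$ are $2$-transitive. The group $A_3$ and the dihedral group are excluded because $m$ divides $n^2$. So we may assume $H=S_{n-1}$. Then $m=n$ and all diagonal entries of $M$ are $1$.

The projection of $Y$ to the first $n-1$ factors is thus birational. A rational map between abelian varieties is a morphism, and $Y$ is $S_{n-1}$-invariant, so
\[
Y=\{x_n=u(x_1+\dots+x_{n-1})+x_0\},\qquad u\in\End E,\quad u\bar u=1,\quad x_0\in E.
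\]
An off-diagonal entry in \eqref{matrix} gives $n-2-u-\bar u=-1$. This forces $n=3$ and $u=1$. So $X$ is a translate of $\mathcal Y$, and $X=\mathcal Y$ by \eqref{move}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
For $I\subset\{1,\dots,n\}$, let $\epsilon_I$ be the involution of $E^n$ which replaces $x_k$ by $t-x_k$ for $k\in I$. The map $\pi_t\circ\rho$ is the quotient by the group $\mathcal B=\{\epsilon_I\}\rtimes S_n$. A divisor fixed pointwise by a non-trivial element of $\mathcal B$ lies in one of the mirrors
\[
\{x_k=x_l\},\qquad\{2x_k=t\},\qquad\{x_k+x_l=t\}.
\]
Each mirror involves at most two coordinates, so it contains no component $Y$ of $\tX$. Consequently
\[
d_t=|\operatorname{Stab}_{\mathcal B}Y|\,/\,|\operatorname{Stab}_{S_n}Y| .
\]

If $X\neq\mathcal Y$, then $Y=\tX$, and $d_t$ is the number of sets $I$ with $\epsilon_I\tX=\tX$. The involution $\epsilon_I$ changes the sign of the entry $(k,l)$ of $M(\tX)$ whenever $k\in I$ and $l\notin I$. By \eqref{matrix}, only the empty set and the full set can occur. The full set occurs exactly when $j_t(X)=X$. By \eqref{move} this means that $t=0$ and $X$ is symmetric.

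If $X=\mathcal Y$, take $Y=\{x_3=x_1+x_2\}$, whose stabilizer in $S_3$ has order $2$. It is conjugate under $\mathcal B$ to $\{x_1+x_2+x_3=t\}$. By the same argument with signs, the stabilizer of this divisor is $S_3$ if $t\neq0$ and $S_3\times\{\pm1\}$ if $t=0$.
\end{proof}

\section{Proof of Theorem \ref{existence}}\label{sec:existence}

By Proposition \ref{fermat} only $|W^-|$ remains. We need two standard facts. For Bertini theorems of the second kind see \cite[Section 4]{Ko97}.

\begin{lemma}\label{rank}
A singular hypersurface germ is canonical if it is smooth in codimension $1$ and the quadratic part of its equation has rank at least $2$.
\end{lemma}

\begin{proof}
In suitable analytic coordinates the germ is $uv=h(y)$, and $h\neq0$. Restricting $y$ to a general line through the origin gives a surface singularity of type $A$. So the germ is rational by \cite{El78}, and being Gorenstein it is canonical.
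\end{proof}

\begin{lemma}\label{bertini}
Let $\Lambda$ be a linear system without fixed components on a smooth variety $U$. Suppose that for each $p\in U$ some $X_p\in\Lambda$ either misses $p$ or is canonical at $p$. Then the general $X\in\Lambda$ is normal with canonical singularities.
\end{lemma}

\begin{proof}
Take a log resolution $\nu\colon U'\to U$ of the base ideal. Write $\nu^*X=X'+\sum r_kB_k$ and $K_{U'}=\nu^*K_U+\sum a_kB_k$, where the $B_k$ are exceptional and $X'$ moves in a free system. Choose $p\in\nu(B_k)$. By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(U,X_p)$ is purely log terminal near $p$. So $r_k\leq\operatorname{ord}_{B_k}X_p\leq a_k$. Hence $(U,X)$ is purely log terminal for general $X$. Then $X$ is normal and log terminal \cite[5.50, 5.51]{KM98}, and so canonical.
\end{proof}

The shifts of $z_0(z_1^n-z_{-1}^n)\in W^-$ have no common factor, so $|W^-|$ contains an integral divisor by Proposition \ref{equations}. For $n\geq4$ we have $\dim W^-\geq2$, and therefore $|W^-|$ has no fixed components. As $\psi$ is \'etale, singularities can be examined on $E\times\PP$.

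\subsection{The case $n=3$}\label{three}
For $\xi\in E[2]$ let $A_\xi=\{[\xi]+[x]+[-x]\mid x\in E\}$. These four rational curves are the curves fixed pointwise by $j$. By \cite[Theorem B]{Pol05}, for $\xi\neq0$ exactly one divisor $\mathcal X\in|\gD|$ contains $A_\xi$. It is smooth, it is independent of $\xi$, and it is the only Catanese--Ciliberto surface in $|\gD|$ with a genus $2$ pencil.

Along $A_\xi$, a lift of $j$ to $\mO(\gD)$ acts by a sign, and the sections in the opposite eigenspace vanish there. Since $\dim W^+=4$ and $\dim W^-=1$, that eigenspace is $W^-$. Hence $|W^-|=\{\mathcal X\}$.

\subsection{The case $n=4$}
Put $Q=z_1^2-z_3^2$ and $R=z_2^2-z_0^2$. A basis of $W^-$ is given by $QRz_2$, $Qz_0^2z_2$, $Qz_1z_2z_3$ and $Qz_0(z_1^2+z_3^2)$. Writing $\theta_k$ for $\theta_k(e)$, the corresponding sections are
\begin{align*}
s_1&=QR\,(\theta_0z_2-\theta_1z_3+\theta_2z_0-\theta_3z_1),\\
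s_2&=Qz_0z_2(\theta_0z_0-\theta_2z_2)+Rz_1z_3(\theta_1z_1-\theta_3z_3),\\
s_3&=Qz_1z_3(\theta_0z_2-\theta_2z_0)+Rz_0z_2(\theta_1z_3-\theta_3z_1),\\
s_4&=Q(z_1^2+z_3^2)(\theta_0z_0-\theta_2z_2)+R(z_0^2+z_2^2)(\theta_1z_1-\theta_3z_3).
\end{align*}
The functions $\theta_0\pm\theta_2$ and $\theta_1\pm\theta_3$ are eigenvectors of $\sigma^2$ and $\tau^2$. So their divisors are four distinct cosets of $E[2]$, and their zeros are simple and pairwise distinct.

Let $Z$ be the $G$-orbit $\{(1:0:\pm1:0),(0:1:0:\pm1)\}$. We check that at each $(e,z)$ with $z\notin Z$, some $s_k$ vanishes to order at most $1$. If $QR\neq0$ this holds for $s_1$. Otherwise, applying $\sigma$ if necessary, we may assume $Q=0$. There are three cases.
\begin{itemize}
\item $z_1=\pm z_3\neq0$ and $R\neq0$. On $E\times\{z\}$, the section $s_2$ is a non-zero multiple of $\theta_1\mp\theta_3$.
\item $z_1=z_3=0$ and $R\neq0$. The parts of $s_3$ and $s_4$ which are linear in $z_1,z_3$ are $Rz_0z_2(\theta_1z_3-\theta_3z_1)$ and $R(z_0^2+z_2^2)(\theta_1z_1-\theta_3z_3)$. They are not both zero.
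\item $R=0$ and all $z_k\neq0$. Here $dQ,dR$ are independent. Their coefficients in $ds_2$ are non-zero multiples of $\theta_0\pm\theta_2$ and $\theta_1\pm\theta_3$, so $ds_2\neq0$.
\end{itemize}
By Lemma \ref{bertini}, the divisor of a general section $\sum\lambda_ks_k$ is canonical outside the curve $E\times Z$. In particular this threefold is smooth in codimension $1$.

At a point of $E\times\{(1:0:1:0)\}$, set $z_0=1$ and use $e,R,z_1,z_3$ as local coordinates. The equation has no linear part, and its quadratic part is
\[
\lambda_2(\theta_0-\theta_2)Q+R\big((2\lambda_4\theta_1-\lambda_3\theta_3)z_1+(\lambda_3\theta_1-2\lambda_4\theta_3)z_3\big).
\]
If $\lambda_3^2\neq4\lambda_4^2$, the coefficient of $R$ is non-zero for every $e$, so the rank is at least $2$. Lemma \ref{rank} completes this case.

\subsection{The case $n\geq5$}
For each point we shall find an element of $|W^-|$ which, near that point, is isomorphic to the total space of a pencil of hypersurfaces. The key is the next lemma. It is a finite analogue of a theorem of Gr\"ochenig and Lyubarskii on Gabor frames \cite{GL07}, and like theirs its proof passes to the adjoint lattice.

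\begin{lemma}\label{theta}
Let $n\geq5$ and $P\in V_{2n}$. If $(T_\eta P)'(0)=0$ for every $\eta\in E[n]$, then $P=0$.
\end{lemma}

\begin{proof}
The functions $P$ with this property form a subspace $U\subset V_{2n}$ which is stable under the $T_\eta$, $\eta\in E[n]$. Suitable multiples of these operators generate a finite group, so there is a projector $\Pi$ onto $U$ commuting with them. Expand $\Pi$ in the basis $T_\xi$, $\xi\in E[2n]$. Only those $\xi$ which are orthogonal to $E[n]=2E[2n]$ can occur, so $\Pi=\sum_{\xi\in E[2]}b_\xi T_\xi$. Since $\Pi$ has image $U$,
\[
\sum_{\xi\in E[2]}b_\xi\,(T_\xi P)'(0)=0\qquad\text{for every }P\in V_{2n}.
\]
As $2n\geq10$, some $P\in V_{2n}$ has a simple zero at a given point of $E[2]$ and multiple zeros at the other three. Hence every $b_\xi$ vanishes, and $U=0$.
\end{proof}

\begin{lemma}\label{loop}
For every character $\chi$ of $G$ there is a form $h$ of degree $n$, defining a smooth hypersurface in $\PP$, such that $h(\gamma z)=\chi(\gamma)h(z)$ for all $\gamma\in\mH$.
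\end{lemma}

\begin{proof}
Let $\chi(\sigma)=\varepsilon^l$ and $\chi(\tau)=\varepsilon^r$. Put $h=\sum_km_k$ with $m_k=\varepsilon^{lk}z_k^{n-1}z_{k+r}$. This form has character $\chi$, and for $r=0$ it is of Fermat type. Let $r\neq0$. At a singular point $(n-1)m_k+m_{k-r}=0$ for all $k$. Choosing $k$ with $|m_k|$ maximal, we see that all $m_k$ vanish. If $z_k\neq0$, then $z_{k+r}=0$, and so $\partial h/\partial z_{k+r}=\varepsilon^{lk}z_k^{n-1}\neq0$, a contradiction.
\end{proof}

Fix a point $(e_0,w)\in E\times\PP$. The function $P(x)=w(e_0+x)\,w(e_0-x)$ is a non-zero element of $V_{2n}$, and for $\eta\in E[n]$ we have
\[
(T_\eta P)(x)=(T_\eta w)(e_0+x)\cdot(T_{-\eta}w)(e_0-x).
\]
By Lemma \ref{theta}, we can choose $\eta$ so that the Wronskian of $T_\eta w$ and $T_{-\eta}w$ does not vanish at $e_0$. Then $2\eta\neq0$, and the map
\[
\kappa(e,z)=\Big(\big((T_\eta z)(e):(T_{-\eta}z)(e)\big),\,z\Big)\in\PP^1\times\PP
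\]
is defined and \'etale near $(e_0,w)$.

Define $\chi$ by $\gamma T_\eta=\chi(\gamma)T_\eta\gamma$. Take $h$ as in Lemma \ref{loop} and put $h^*=h\circ\iota$. The map $z\mapsto h(z)T_\eta z$ is $\mH$-equivariant, and $\iota T_\eta\iota=T_{-\eta}$. So
\[
\Phi(z)=h(z)\,T_\eta z-h^*(z)\,T_{-\eta}z
\]
is equivariant of degree $n+1$ and satisfies $\iota\Phi\iota=-\Phi$. It defines an element of $|W^-|$. Near $(e_0,w)$, this divisor is the pullback under $\kappa$ of
\[
\mathcal Q=\{\lambda h(z)=\mu h^*(z)\}\subset\PP^1\times\PP .
\]

The characters $\chi$ and $\chi^{-1}$ of $h$ and $h^*$ are different, because $2\eta\neq0$. So $h$ and $h^*$ define distinct smooth irreducible hypersurfaces. A singular point of $\mathcal Q$ lies over $\{h=h^*=0\}$ and satisfies $\lambda\,dh=\mu\,dh^*$, which determines $(\lambda:\mu)$ and forces $\mu\neq0$. Thus $\mathcal Q$ is smooth in codimension $1$. At a singular point with $(\lambda:\mu)=(\lambda_0:1)$, the quadratic part of the equation is $(\lambda-\lambda_0)\,dh$ plus a form not involving $\lambda$. It has rank at least $2$, so $\mathcal Q$ is canonical by Lemma \ref{rank}.

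The hypothesis of Lemma \ref{bertini} therefore holds at every point of $E(n)$. This completes the proof of Theorem \ref{existence}.\qed

\section{The bicanonical images}

Let $X$ be a Catanese--Ciliberto variety, and suppose first that $d_t=1$. Define divisors $X_1,\dots,X_n$ and $R_1,R_2$ on $E(n)$ by
\[
\rho^*X_k=\sum_{|I|=k}\epsilon_I\tX,\qquad\rho^*R_1=\sum_k\{2x_k=t\},\qquad\rho^*R_2=\sum_{k<l}\{x_k+x_l=t\},
\]
and put $R_k=0$ for $k\geq3$.

\begin{proposition}\label{conductor}
If $d_t=1$, then $X$ is the normalization of $\Sigma_t$. The divisors $\Gamma_k=(X_k-R_k)|_X$ are effective, and the conductor is $\Gamma_1+\dots+\Gamma_n$. For $n=3$,
\[
\Gamma_1\equiv4K_X+F,\qquad\Gamma_2\equiv7K_X,\qquad\Gamma_3\equiv4K_X-F .
\]
So the double cycle $\frac12\sum\phi_{t*}\Gamma_k$ of the surface $\Sigma_t$ of degree $12$ splits into three parts, of degrees $16$, $21$ and $8$.
\end{proposition}

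\begin{proof}
The map $\phi_t$ is finite and birational, so it is the normalization. By Section \ref{sec:degree}, $\pi_t^*\Sigma_t=X+\sum X_k$, and the ramification divisor of $\pi_t$ is $R_1+R_2$. Let $f$ and $f'$ be local equations of $X$ and $\sum X_k$, and let $J$ be the Jacobian of $\pi_t$. By the Poincar\'e residue formula, a local generator of $\omega_{\Sigma_t}$ pulls back to $J/f'$ times a local generator of $\omega_X$. So the conductor is generated by $f'/J$.

If $|I|$ is $1$ or $2$, then $\epsilon_I\tX$ is the image of $\tX$ under the reflection in the corresponding mirror. These two divisors thus cut the same scheme on the mirror. So on $\tX$ the equation of the mirror divides that of $\epsilon_I\tX$, and $\Gamma_1,\Gamma_2$ are effective.

For $n=3$ the matrices give $X_1\equiv X_2\equiv8D+F$, $X_3\equiv4D-F$, $R_1\equiv4D$ and $R_2\equiv D+F$. The three degrees are the numbers $K_X\Gamma_k$, computed from $K_X^2=3$ and $K_XF=4$.
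\end{proof}

If $X$ is symmetric, then $\Sigma_0$ is birational to $X/j$.

\begin{proposition}\label{quotient}
\begin{enumerate}
\item No surface in $\mM^+(3)$ has a genus $2$ pencil. For the general one, $\Sigma_0$ is a sextic birational to a K3 surface.
\item If $n\geq4$ and $X$ is smooth and symmetric, then $\Sigma_0$ is of general type. Hence no smooth Catanese--Ciliberto variety of dimension at least $3$ is birationally fibred in curves of genus $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first assertion follows from Section \ref{three}. The natural action of $j$ on $\mO(-K_{E(3)})$ is trivial along all four curves $A_\xi$. Its action on $\mO(D_0)$ is trivial along $A_\xi$ for $\xi\neq0$. Along $A_0$ it is $-1$, since $D_0$ has an odd local equation at a general point of $A_0$. Comparing with Section \ref{three}, we find that every element of $|W^+|$ contains $A_0$ and no other $A_\xi$.

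Let $X\in|W^+|$ be general, hence smooth. Its canonical curve is $X\cap D_0=A_0+B$, where $B$ belongs to the pencil $|-2K_{E(2)}|$ on $D_0\cong E(2)$. The general element of this pencil is an elliptic curve $\{[x]+[x+v]\mid x\in E\}$, and $h^0(-K_{E(3)})=2$; see \cite[Section 2]{Pol05}. The restriction of $W^+$ to $D_0$ thus has a kernel of dimension at most $2$. So $W^+$ cuts out the whole pencil, and $B$ is such an elliptic curve. We have $K_XB=2$ and $B^2=-2$, and $j$ acts on $B$ with four fixed points, all on $A_0$.

The holomorphic $2$-form of $X$ vanishes simply along the fixed curve $A_0$, so it is invariant. It descends to the nodal surface $X/j$, where its divisor $B/j$ is a $(-1)$-curve avoiding the nodes. The $1$-form of $X$ is anti-invariant. So the minimal model of $X/j$ has trivial canonical class and $q=0$.

(2) The fixed locus of $j$ in $E(n)$ has dimension $\lfloor n/2\rfloor$. For $n\geq5$ it meets $X$ in codimension at least $2$. For $n=4$ its only surface is a plane in $F_0$. If $X$ contained this plane, its class would be $(aD+bF)|_X$ by the Lefschetz theorem. Intersecting with $DF$ and $D^2$ would give $a=0$ and $5b=1$, which is impossible. So $j$ fixes no divisor of $X$. Then $X/j$ has ample canonical class, and it has canonical singularities by the Reid--Tai criterion.

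Finally, a fibration in curves of genus $2$ would make $\phi_0$ non-birational and $\Sigma_0$ uniruled.
\end{proof}

\begin{remark}
Part (1) corrects two statements of \cite{Pol05}, neither of which we have used. Proposition 9.8 there asserts that a non-ruled quotient has Kodaira dimension $1$. It relies on a list of Xiao from which the K3 case is missing, as Rito observed \cite{Ri07}. Proposition 9.10 gives dimension $3$ for the space of sections of $\gD$ vanishing on $A_0$. This space contains $W^+$ and is proper by Theorem \ref{base}, so it has dimension $4$.
\end{remark}

\begin{remark}\label{sharp}
Under the hypotheses of Theorem \ref{volume}, even with $p_g=q=1$, the degree of the bicanonical map is unbounded if the volume is not minimal. Let $S\in|W^+|$ be a smooth surface in $E(3)$, and let $Z$ be its Hilbert scheme of $k\geq2$ points. Then $q(Z)=1$, the Albanese map $\alpha$ is the sum map to $E$, and
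\[
H^0(Z,mK_Z+t)=\Sym^kH^0(S,mK_S+t).
\]
For $m=1$, every twist of the nef bundle $\alpha_*\omega_Z$ by $\operatorname{Pic}^0E$ has $h^0=1$. So this bundle has no summand of degree $0$, and it is ample. The divisors of the systems $|K_Z+t|$ through a general point $\{x_1,\dots,x_k\}$ determine $x_1+\dots+x_k\in E(3k)$. This sum determines the $x_l$, because a triple of its points not all taken from one $x_l$ is general in $E(3)$, hence not on $S$. So the general fibre of $\alpha$ has birational canonical map. For $m=2$, we see that the bicanonical map of $Z$ is birationally the $k$-th symmetric power of that of $S$. It has degree $2^k$.
\end{remark}

\end{document}
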